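\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\BS}{BS}

\begin{document}

\title[Limits of K\"ahler polarizations]{Limits of K\"ahler polarizations, the Bohr-Sommerfeld inequality, and its failure for general real polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
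Let $X$ be a compact K\"ahler manifold of dimension $n$ with prequantum line bundle $L$. We prove that whenever K\"ahler polarizations converge adiabatically to a real polarization, the quantization $H^0(X,K_X\otimes L)$ converges unitarily, on the regular set, to the Bohr-Sommerfeld quantization. Nothing is assumed about the singular fibers, the curvature, or the origin of the polarization. It follows that such a limit has at most $\dim H^0(X,K_X\otimes L)$ Bohr-Sommerfeld tori. The theorem applies to all toric degenerations in the sense of Harada and Kaveh, and the whole Hilbert space then converges at every level exactly when the special fiber is normal. In the opposite direction, every $X$ with $n\ge2$ carries smooth integrable systems whose Bohr-Sommerfeld tori, at high level, outnumber the holomorphic sections by a factor arbitrarily close to $(5/4)^{\lfloor n/2\rfloor}$. Thus independence of polarization fails in general, already at leading order, and not every real polarization is an adiabatic limit of K\"ahler polarizations.
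\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper brings together a question from geometric quantization and a packing problem from symplectic topology. We describe each in turn.

Geometric quantization starts from a symplectic manifold $(X,\omega)$ and a prequantum line bundle $L$, and it produces a Hilbert space once a polarization is chosen. A compatible complex structure leads to holomorphic sections. A fibration by Lagrangian tori, usually with singular fibers, leads to one state for each \emph{Bohr-Sommerfeld fiber}, that is, each fiber on which $L$ has trivial holonomy \cite{Sn}. The principle of \emph{independence of polarization} predicts that the two answers agree. Well-known confirmations are those of Guillemin and Sternberg for flag varieties \cite{GS} and of Jeffrey and Weitsman for flat $SU(2)$-connections \cite{JW}.

Baier, Florentino, Mour\~ao and Nunes explained the agreement for toric manifolds by a limiting process: the complex structure is deformed towards the real polarization, and holomorphic sections concentrate on Bohr-Sommerfeld fibers \cite{BFMN}. Results of this kind are known for abelian varieties \cite{BMN} and flag manifolds \cite{HamKon}. Hamilton, Harada and Kaveh obtained one for varieties with a suitable toric degeneration, such as those coming from Newton-Okounkov bodies \cite{HHK}. Hattori and Yamashita proved spectral versions for nonsingular fibrations and for toric manifolds \cite{HY1,HY2}, and Hattori did so for K3 surfaces \cite{Hat}. In each of these works the singular fibers are absent, or the special geometry at hand is used to control them. Two general questions lie behind the program. \emph{Does convergence of polarizations always force convergence of quantizations? Is every real polarization a limit of K\"ahler polarizations?}

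In symplectic topology, Bohr-Sommerfeld tori appear under the name of integral Lagrangian tori. Hind and Kerman asked how many disjoint ones a manifold can hold. They found that the product tori in a four-dimensional polydisk need not form a maximal collection \cite{HindKerman}; see \cite{Faisal} for recent rigidity results. We will see that quantization gives a sharp bound for this packing problem within K\"ahler geometry, and that symplectic geometry does not respect the bound.

We now describe our results. Roughly, complex structures $J_s$ converge \emph{adiabatically} to a real polarization if, near each smooth fiber, the tori shrink and $J_s$ is $C^0$-asymptotic to a torus-invariant K\"ahler structure (Definition~\ref{def:adiabatic}). Our first result answers the first question; the precise statement is Theorem~\ref{theorem:main}.

\medskip
\noindent\textbf{Theorem A.} Suppose that K\"ahler polarizations $J_s$ on $X$ converge adiabatically to a real polarization, with arbitrary singularities. Then each Bohr-Sommerfeld torus is the limit of exactly one state in $H^0(X,K_{J_s}\otimes L)$. These states can be taken orthonormal, and every state orthogonal to them leaves the regular set. In particular,
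\begin{equation}\label{eq:inequality}
\#\{\text{Bohr-Sommerfeld tori}\}\ \le\ \dim H^0(X,K_X\otimes L).
\end{equation}
\medskip

The canonical bundle cannot be dropped. For a toric degeneration of a curve of degree $e$ and genus $g\ge 3$, and $k$ large, the bundle $L^k$ has $ke-1$ Bohr-Sommerfeld circles but only $ke+1-g$ independent sections. The twist also agrees with Hamilton's result that \'Sniatycki's quantization of a toric manifold sees only the interior lattice points \cite{Ham}.

Our second result, Theorem~\ref{theorem:toric}, concerns the integrable systems of \cite{HarKav} which are studied in \cite{HHK}.

\medskip
\noindent\textbf{Theorem B.} The real polarization coming from a toric degeneration is the adiabatic limit of a path starting at the given complex structure. Along this one path, for every $k\ge1$, every interior lattice point of the dilated moment polytope $k\Delta$ is the limit of a state in $H^0(X,K_X\otimes L^k)$. These states form an orthonormal basis for all $k$ if and only if the special fiber is normal.
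\medskip

Hypotheses (e)--(h) of \cite{HHK} are not needed here. In \cite{HHK} the sections belonging to boundary lattice points are not shown to converge. With the canonical twist and a normal special fiber, the entire basis converges.

Our third result, Theorem~\ref{theorem:excess}, answers the second question in the negative on every manifold of complex dimension at least two.

\medskip
\noindent\textbf{Theorem C.} Let $\dim_\C X=n\ge2$ and $1<c<(5/4)^{\lfloor n/2\rfloor}$. There is a smooth completely integrable system on $X$ which, for infinitely many $k$, has more than $c\cdot\dim H^0(X,K_X\otimes L^k)$ Bohr-Sommerfeld tori for $L^k$. Its real polarization is not an adiabatic limit of K\"ahler polarizations.
\medskip

The discrepancy is of the same order $k^n$ as the dimension, so twisting the K\"ahler quantization by a fixed bundle cannot remove it. The construction starts from a variant of the example of Hind and Kerman, which we put in the form of Shannon's code for the pentagon \cite{Shannon}.

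Section~\ref{sec:statement} contains the definitions and the main theorem. Section~\ref{sec:prelim} sets up the local model and an $L^2$ estimate, and Section~\ref{sec:proof} proves the main theorem. Toric degenerations are treated in Section~\ref{sec:toric}, and Theorem C is proved in Section~\ref{sec:excess}.

Several questions are left open. We do not describe the states which escape to the singular fibers when \eqref{eq:inequality} is strict. We do not know whether shrinking of the tori alone implies Theorem A. Finally, we do not know whether the number of disjoint Bohr-Sommerfeld tori in a closed prequantized manifold is always bounded.

\section{Statement of the main theorem}\label{sec:statement}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. We integrate functions against $\omega^n/n!$. A \emph{prequantum line bundle} is a Hermitian line bundle $L$ with a unitary connection $\nabla$ of curvature $-2\pi i\omega$. A \emph{K\"ahler polarization} is an integrable complex structure $J$ compatible with $\omega$, and we write $g_J=\omega(\cdot,J\cdot)$. Such a $J$ makes $L$ a positive holomorphic line bundle. We set
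\[
\Hi(J)=H^0(X,K_J\otimes L),
\]
with its $L^2$ inner product. Thus $\Hi(J)$ consists of the $L$-valued $(n,0)$-forms $\sigma$ with $d_\nabla\sigma=0$. By Kodaira vanishing and Riemann-Roch its dimension $d(L)$ does not depend on $J$, and
\begin{equation}\label{eq:RR}
d(L^k)=k^n\vol(X)+O(k^{n-1}).
\end{equation}

By a \emph{real polarization} $P$ we mean an open set $U\subset X$, called the \emph{regular set}, together with a fibration of $U$ by Lagrangian tori. We make no assumption about $X\setminus U$. For a completely integrable system, $U$ is the union of the Liouville tori. We write $\BS(P,L)$ for the set of fibers in $U$ on which $\nabla$ has trivial holonomy.

Let $T^n=\R^n/\Z^n$. By the action-angle theorem, every fiber $F$ has a neighborhood
\[
V=\{|x-x_0|<3r\}\times T^n,\qquad \omega=\sum_j dx_j\wedge d\theta_j,
\]
in which the fibers are the level sets of $x$, and $F=\{x=x_0\}$. Two prequantum bundles on $V$ differ by a flat bundle. So after translating $x$ we may trivialize $L|_V$ in such a way that
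\begin{equation}\label{eq:connection}
\nabla=d-2\pi i\,x\cdot d\theta .
\end{equation}
The Bohr-Sommerfeld fibers in $V$ are then those with $x\in\Z^n$. We always take $r$ so small that the ball contains no lattice point other than possibly $x_0$. We call $V$ a \emph{standard chart} about $F$, and we put $V(\rho)=\{|x-x_0|<\rho\}\times T^n$. Let $d\theta_F$ be the invariant probability measure on $F$. If $x_0\in\Z^n$, the section $e_F=e^{2\pi i x_0\cdot\theta}$ of $L|_V$ is covariantly constant on $F$.

\begin{definition}\label{def:adiabatic}
A family or sequence $J_s$ of K\"ahler polarizations \emph{converges adiabatically} to $P$ as $s\to\infty$ if every fiber has a standard chart $V$, with $T^n$-invariant K\"ahler polarizations $I_s$ on $V$, such that
\begin{enumerate}
\item[(A1)] $\sup_V|\partial/\partial\theta_j|_{g_{J_s}}\to0$ for $j=1,\dots,n$, and
\item[(A2)] $\sup_V|J_s-I_s|_{g_{I_s}}\to0$.
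\end{enumerate}
\end{definition}

The definition involves no derivatives of $J_s$, no rate of convergence, and no uniformity as the fiber varies. It is unchanged if $(\omega,L)$ is replaced by $(k\omega,L^k)$. The families of \cite{BFMN} satisfy it with $I_s=J_s$.

\begin{remark}
It would not be enough to ask that the distributions $T^{0,1}_{J_s}X$ tend uniformly to the complexified tangent spaces of the fibers. Near any given fiber, this is achieved by pulling back a fixed $J$ by the time-$s$ flow of a Hamiltonian equal to $|x|^2/2$ there. That flow preserves the fibers, and no concentration takes place.
\end{remark}

For a continuous function $f$, let $T_s(f)$ be the Toeplitz operator on $\Hi(J_s)$, that is, multiplication by $f$ followed by orthogonal projection.

\begin{theorem}\label{theorem:main}
Suppose that $J_s$ converges adiabatically to a real polarization $P$ with regular set $U$. Then the following hold.
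\begin{enumerate}
\item The set $\BS(P,L)$ is finite, and $|\BS(P,L)|\le d(L)$.
\item For large $s$ there is an orthonormal family $\{\sigma_s^F\mid F\in\BS(P,L)\}$ in $\Hi(J_s)$ such that
\[
\lim_{s\to\infty}\int_Xf\,|\sigma^F_s|^2=\int_Ff\,d\theta_F\qquad\text{for all }f\in C^0(X).
\]
Moreover $\|\sigma_s^F-e_F\otimes\psi_s^F\|_{L^2(X)}\to0$, where the $\psi^F_s$ are $T^n$-invariant $n$-forms supported in a standard chart about $F$.
\item If $\sigma_s\in\Hi(J_s)$ are unit vectors orthogonal to all the $\sigma_s^F$, then $\int_Q|\sigma_s|^2\to0$ for every compact $Q\subset U$.
\item Let $\mathrm{pr}^F_s$ be the orthogonal projection onto $\C\sigma_s^F$. For every $f\in C^0(X)$ with compact support in $U$,
\[
\Big\|T_s(f)-\sum_{F\in\BS(P,L)}\Big(\int_Ff\,d\theta_F\Big)\mathrm{pr}_s^F\Big\|\longrightarrow0 .
\]
If equality holds in (1), then the $\sigma^F_s$ form an orthonormal basis, and this holds for all $f\in C^0(X)$.
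\end{enumerate}
\end{theorem}

\begin{remark}
The reason for using $(n,0)$-forms is that the equation $d_\nabla\sigma=0$ does not involve the complex structure. The structure enters only through the pointwise condition on the type of $\sigma$. Proposition~\ref{prop:estimate} shows that a form which is nearly closed, and nearly of type $(n,0)$, is close to a holomorphic one, with universal constants. We apply it on $X$ to produce states, and on a local model to show that there are no others.
\end{remark}

\section{Invariant complex structures and almost holomorphic forms}\label{sec:prelim}

\subsection{The local model}

Let $Y=\R^n\times T^n$, with the symplectic form above and the connection \eqref{eq:connection}. We use the description of invariant K\"ahler structures by potentials, due to Guillemin and Abreu; see \cite{Abreu}.

\begin{lemma}\label{lemma:model}
Let $I$ be an invariant K\"ahler polarization on a standard chart $V$, and suppose that $|\xi\cdot dx|_{g_I}\le\varepsilon|\xi|$ on $V$ for all $\xi\in\R^n$. Then $I|_{V(2r)}$ extends to a complete invariant K\"ahler structure on $Y$ with the following property. The square-integrable holomorphic $L$-valued $(n,0)$-forms on $Y$ have an orthonormal basis
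\[
\alpha_m=e^{2\pi i m\cdot\theta}\psi_m,\qquad m\in\Z^n,
\]
where $\psi_m$ is an invariant $n$-form, and
\begin{equation}\label{eq:variance}
\int_Y|x-m|^2\,|\alpha_m|^2\le\frac{n\varepsilon^2}{4\pi}.
\end{equation}
\end{lemma}

\begin{proof}
The fibers are Lagrangian, hence totally real. So the $(1,0)$-forms have a unique basis of the form $\sum_lZ_{jl}\,dx_l+i\,d\theta_j$. Invariance means that $Z$ depends only on $x$. Compatibility means that $Z$ is symmetric with positive definite real part. The $(0,1)$-parts of the $dx_l$ are linearly independent, so integrability means that each form $\sum_lZ_{jl}\,dx_l$ is closed. Hence $Z=\Hess\Phi$ for a complex function $\Phi=u+iv$ on the ball. Put $G=\Hess u$. In the coframe $(dx,\ d\theta+\Hess v\,dx)$ the metric is $G\oplus G^{-1}$. The hypothesis therefore says that $G\ge\varepsilon^{-2}$.

We extend $\Phi$ as follows. Let $\kappa$ be a cutoff function with compact support in the ball, equal to $1$ for $|x-x_0|\le5r/2$. Let $h$ be a smooth convex function on $\R$ which vanishes for $t\le4r^2$, has $h'>0$ for $t>4r^2$, and is affine for large $t$. Put $q=|x-x_0|^2/2\varepsilon^2$, so that $u-q$ is convex. Replace $v$ by $\kappa v$, and replace $u$ by
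\[
q+\kappa\,(u-q)+C\,h(|x-x_0|^2).
\]
For large $C$ we have $G\ge\varepsilon^{-2}$ on all of $\R^n$. Outside a compact set $Z$ is constant, so the metric is complete, and $y=\nabla u(x)$ is a diffeomorphism of $\R^n$.

The functions $w_j=\partial_j\Phi+i\theta_j$ are local holomorphic coordinates. Consider the section
\[
s_m=\exp\big(-2\pi((x-m)\cdot\nabla\Phi-\Phi)\big)\,e^{2\pi i m\cdot\theta}.
\]
Its covariant derivative is $-2\pi\big((x-m)\cdot dw\big)s_m$, so it is holomorphic. Let $\varphi(y)=x\cdot y-u(x)$ be the Legendre transform of $u$. Then $x=\nabla\varphi(y)$ and $\Hess\varphi=G^{-1}\le\varepsilon^2$. The measure $|s_m\,dw_1\wedge\dots\wedge dw_n|^2\,\omega^n$ is a constant multiple of
\[
e^{-4\pi(\varphi(y)-m\cdot y)}\,dy\,d\theta .
\]
This has finite mass, because $\varphi$ grows quadratically. Let $\alpha_m$ be the normalization of $s_m\,dw_1\wedge\dots\wedge dw_n$. Integration by parts in $y$ gives
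\[
\int_Y|\nabla\varphi-m|^2|\alpha_m|^2=\frac1{4\pi}\int_Y\operatorname{tr}(\Hess\varphi)\,|\alpha_m|^2\le\frac{n\varepsilon^2}{4\pi}.
\]

The $\alpha_m$ have distinct weights, so they are orthogonal. The $m$-th Fourier component of any holomorphic form is $\alpha_m$ times an invariant holomorphic function, and such a function is constant. Hence the $\alpha_m$ form a basis.
\end{proof}

\subsection{An $L^2$ estimate}

The next proposition is a variant of H\"ormander's theorem \cite{Hormander}. In the usual proof, one nonnegative term of the Bochner-Kodaira-Nakano identity is thrown away. By keeping it we avoid differentiating the error in the type of the form.

\begin{proposition}\label{prop:estimate}
Let $M$ be a complete K\"ahler manifold of dimension $n$ with a prequantum line bundle $L$. Let $\Pi$ be the orthogonal projection from square-integrable $L$-valued $n$-forms onto the holomorphic $(n,0)$-forms. Then every smooth compactly supported $L$-valued $n$-form $\alpha$ satisfies
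\[
\|\alpha-\Pi\alpha\|^2\le2\,\|\alpha-\alpha^{n,0}\|^2+\frac1{2\pi}\|d_\nabla\alpha\|^2 .
\]
\end{proposition}

\begin{proof}
Write $d_\nabla=\partial+\dbar$. For a smooth compactly supported $L$-valued $(n,1)$-form $\tau$ we have $\partial\tau=0$. The Bochner-Kodaira-Nakano identity \cite[Ch.~VII, \S1]{Demailly} then reads
\begin{equation}\label{eq:BKN}
\|\dbar\tau\|^2+\|\dbar^*\tau\|^2=\|\partial^*\tau\|^2+2\pi\|\tau\|^2 .
\end{equation}
Put $\alpha'=\alpha^{n-1,1}$ and $\gamma=(d_\nabla\alpha)^{n,1}$. Then $\zeta:=\dbar\alpha^{n,0}$ equals $\gamma-\partial\alpha'$. Let $A^2=\|\alpha'\|^2+\|\gamma\|^2/2\pi$. By Cauchy-Schwarz and \eqref{eq:BKN},
\[
|\langle\zeta,\tau\rangle|\le\|\gamma\|\,\|\tau\|+\|\alpha'\|\,\|\partial^*\tau\|\le A\big(\|\dbar\tau\|^2+\|\dbar^*\tau\|^2\big)^{1/2}.
\]
On a complete manifold, smooth compactly supported forms are dense in $\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$ for the graph norm \cite[Ch.~VIII, \S3]{Demailly}. So the inequality between the outer terms holds on that space.

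Given $\tau\in\operatorname{Dom}\dbar^*$, write $\tau=\tau_1+\tau_2$ with $\tau_1\in\ker\dbar$ and $\tau_2\perp\ker\dbar$. Then $\dbar^*\tau_2=0$ and $\langle\zeta,\tau_2\rangle=0$. Hence $|\langle\zeta,\tau\rangle|\le A\|\dbar^*\tau\|$. By the Hahn-Banach theorem there is an $(n,0)$-form $\beta$ with $\dbar\beta=\zeta$ and $\|\beta\|\le A$. The form $\alpha^{n,0}-\beta$ is holomorphic, and its squared distance from $\alpha$ is $\|\alpha-\alpha^{n,0}\|^2+\|\beta\|^2$. This gives the stated bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first work with one K\"ahler polarization $J$ on $X$ and one standard chart $V$. Let $I$ and $\varepsilon$ be as in Lemma~\ref{lemma:model}, and put
\[
\delta=\sup_V|J-I|_{g_I},\qquad \eta=\delta+\varepsilon/r .
\]
Throughout this section, $C$ denotes a constant depending only on $n$. Suppose that $\eta\le1/2$. By linear algebra, on $V$ the pointwise inner products on forms defined by $g_J$ and $g_I$ agree up to a relative error $C\delta$. The two projections onto forms of type $(n,0)$ differ by at most $C\delta$. The volume forms are equal.

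Fix a function $\chi(x)$ with values in $[0,1]$ which equals $1$ on $V(r)$, has compact support in $V(2r)$, and has Euclidean gradient at most $2/r$. Thus $|d\chi|\le C\eta$ in either metric. Define an $L$-valued $n$-form on $X$ by
\[
\beta_V=\chi\,\alpha_{x_0}\ \text{ if }x_0\in\Z^n,\qquad \beta_V=0\ \text{ otherwise.}
\]

\begin{proposition}\label{prop:local}
Suppose that $\eta\le1/2$. With norms and types taken with respect to $J$, the following hold.
\begin{enumerate}
\item[(a)] If $x_0\in\Z^n$, then each of
\[
\big|\|\beta_V\|-1\big|,\qquad\|\beta_V\|_{L^2(X\setminus V(r))},\qquad\|\beta_V-\beta_V^{n,0}\|,\qquad\|d_\nabla\beta_V\|
\]
is at most $C\eta$.
\item[(b)] Every $\sigma\in\Hi(J)$ satisfies
\[
\|\sigma\|_{L^2(V(r))}\le C\eta\|\sigma\|+C|\langle\sigma,\beta_V\rangle| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:variance}, the mass of $|\alpha_{x_0}|^2$ outside $V(r)$ is at most $C\eta^2$. This gives the first two bounds. The third holds because $\beta_V$ has type $(n,0)$ for $I$. The fourth holds because $d_\nabla\beta_V=d\chi\wedge\alpha_{x_0}$.

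(b) Assume $\|\sigma\|=1$, and regard $\chi\sigma$ as a form on the complete model $Y$. We have $d_\nabla(\chi\sigma)=d\chi\wedge\sigma$, and $\chi\sigma$ has type $(n,0)$ for $J$. Proposition~\ref{prop:estimate}, applied on $Y$, gives numbers $c_m$ with
\[
\Big\|\chi\sigma-\sum_mc_m\alpha_m\Big\|_{L^2(Y)}\le C\eta,\qquad\sum_m|c_m|^2\le C .
\]
The $\alpha_m$ remain $g_I$-orthogonal on the invariant set $V(r)$. If $m\ne x_0$, then $|x-m|\ge2r$ on $V(r)$, and \eqref{eq:variance} gives $\|\alpha_m\|_{L^2(V(r))}\le C\eta$. Hence the sum of all terms with $m\neq x_0$ has norm at most $C\eta$ on $V(r)$. This proves (b) when $x_0\notin\Z^n$.

When $x_0\in\Z^n$, it shows that $\|\sigma-c_{x_0}\beta_V\|_{L^2(V(r))}\le C\eta$. Pairing with $\beta_V$ and using (a), we obtain $|\langle\sigma,\beta_V\rangle-c_{x_0}|\le C\eta$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
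Contraction with $\omega$ is an isometry which takes $\partial/\partial\theta_j$ to $-dx_j$. So (A1) and (A2) imply that $\eta\to0$ as $s\to\infty$, in each chart of Definition~\ref{def:adiabatic} and in each smaller chart about the same fiber.

Let $F_1,\dots,F_N$ be distinct Bohr-Sommerfeld fibers. Choose such charts about them, pairwise disjoint, and let $\beta^1_s,\dots,\beta^N_s$ be the corresponding forms. They have disjoint supports and their norms tend to $1$. Propositions~\ref{prop:local}(a) and~\ref{prop:estimate}, the latter applied on $(X,J_s)$, give $\|\beta_s^j-\Pi_s\beta_s^j\|\to0$. Thus the Gram matrix of the vectors $\Pi_s\beta^j_s\in\Hi(J_s)$ tends to the identity. In particular $N\le d(L)$, which proves (1).

Now let $F_1,\dots,F_N$ be all the Bohr-Sommerfeld fibers. Define $\sigma_s^{F_j}$ by applying the Gram-Schmidt process to the $\Pi_s\beta_s^j$. Then
\begin{equation}\label{eq:close}
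\|\sigma^{F_j}_s-\beta^j_s\|\to0 .
\end{equation}
The form $\beta_s^j$ is $e_{F_j}$ times an invariant form. The measure $|\beta^j_s|_{g_{I_s}}^2\omega^n/n!$ is invariant, and its mass tends to $1$. By \eqref{eq:variance} it concentrates on $F_j$, so it converges to $d\theta_{F_j}$. This proves (2).

Let $\sigma_s$ be as in (3). By \eqref{eq:close} we have $\langle\sigma_s,\beta^j_s\rangle\to0$ for every $j$. By Proposition~\ref{prop:local}(b), every fiber, Bohr-Sommerfeld or not, has a neighborhood on which the mass of $\sigma_s$ tends to $0$. Finitely many of these neighborhoods cover $Q$. This proves (3).

Finally, (2) and \eqref{eq:close} show that $\langle f\sigma_s^{F_j},\sigma_s^{F_l}\rangle$ tends to $\int f\,d\theta_{F_j}$ if $j=l$, and to $0$ otherwise. If $f$ has compact support in $U$, then by (3) the operators $T_s(f)$ and $T_s(f)^*$ tend to $0$ in norm on the orthogonal complement of the $\sigma_s^{F_j}$. If $N=d(L)$, this complement is zero. This proves (4).
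\end{proof}

\begin{remark}\label{remark:robust}
The inequality does not require passing to a limit. Since the supports are disjoint, every linear combination $\beta$ of the $\beta^j$ satisfies $\|\beta-\Pi\beta\|\le C\eta\|\beta\|$ when $\eta$, the largest value over the $N$ charts, is small. Hence there is $\eta_n>0$, depending only on $n$, with the following property. If a single K\"ahler polarization has $\eta\le\eta_n$ in disjoint standard charts about $N$ Bohr-Sommerfeld tori, then $N\le d(L)$.
\end{remark}

\section{Real polarizations coming from toric degenerations}\label{sec:toric}

We use the setting of \cite{HarKav}, that is, assumptions (a)--(d) of \cite[Section 2]{HHK}. Let $\X\subset\p^N\times\C$ be a flat family of $n$-dimensional varieties over $\C$, trivial over $\C^*$, with smooth fiber $X=X_1$. The special fiber $X_0$ is a reduced and irreducible toric variety, not necessarily normal. Its torus acts linearly on $\p^N$ and freely on the open orbit $U_0\subset X_0$. The prequantum data on all fibers are restricted from data on $(\p^N,\mathcal O(1))$ which are invariant under the compact torus. Let $\Delta$ be the moment polytope of $X_0$, normalized to be the convex hull of the weights of the homogeneous coordinates on $X_0$.

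We need the following facts about the gradient-Hamiltonian flow. They are proved in \cite{HarKav} and \cite[Proposition 4.3]{HamKon}, and they are collected in \cite[Sections 3 and 4]{HHK}.
\begin{enumerate}
\item[(G1)] The flow gives symplectomorphisms $X\to X_t$ for $0<t\le1$, depending smoothly on $t$.
\item[(G2)] On a dense open set $U\subset X$ these maps extend smoothly to $t=0$, where they give a symplectomorphism $U\to U_0$. The projection $\X\to\C$ is a submersion along $U_0$.
\item[(G3)] These maps lift to isomorphisms of the prequantum bundles.
\end{enumerate}
The moment map of $U_0$ pulls back to a Lagrangian torus fibration $\mu\colon U\to\Delta^\circ$ over the interior of $\Delta$. We call this real polarization $P_\X$.

\begin{theorem}\label{theorem:toric}
There is a continuous path $\{J_s\}_{s\ge0}$ of K\"ahler polarizations, starting at the given complex structure of $X$ and all isomorphic to it, which converges adiabatically to $P_\X$. For every $k\ge1$,
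\[
\BS(P_\X,L^k)=\{\mu^{-1}(m/k)\mid m\in k\Delta^\circ\cap\Z^n\},
\]
and Theorem~\ref{theorem:main} applies to these fibers. The states it provides form an orthonormal basis of $H^0(X,K_{J_s}\otimes L^k)$ for every $k\ge1$ if and only if $X_0$ is normal.
\end{theorem}

We identify $U$ with $U_0=\Delta^\circ\times T^n$. For suitable angle coordinates the complex structure $J^0$ of $U_0$ has a real potential $u_0$, as in the proof of Lemma~\ref{lemma:model}. Since $U_0$ is a complex torus, $y=\nabla u_0(x)$ maps $\Delta^\circ$ diffeomorphically onto $\R^n$. If $\varphi_0$ is the Legendre transform of $u_0$, then $\omega=dd^c_{J^0}\varphi_0$, where $d^c_Jf=-df\circ J$.

Fix an exhaustion $Q_1\subset Q_2\subset\cdots$ of $\Delta^\circ$ by compact sets, each in the interior of the next. The following gluing by a regularized maximum is the device used by Witt Nystr\"om in \cite{WN}.

\begin{lemma}\label{lemma:stretch}
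For each $j\ge1$ there is a smooth function $u_j$ on $\Delta^\circ$, with positive definite Hessian, such that $u_j-u_0$ has compact support and $\Hess u_j\ge j$ on $Q_j$.
\end{lemma}

\begin{proof}
Fix $p\in\Delta^\circ$. Choose $\lambda<1$ so that $\Delta'=p+\lambda(\Delta^\circ-p)$ contains $Q_j$. For large $\Lambda$, the function $u'(x)=\Lambda u_0(p+(x-p)/\lambda)$ on $\Delta'$ has Hessian at least $j$ on $Q_j$. Its Legendre transform $\varphi'$ is smooth on $\R^n$, with positive definite Hessian and with gradient in $\Delta'$. Since $\Delta'$ is relatively compact in $\Delta^\circ$, we have $\varphi_0-\varphi'\to+\infty$ at infinity.

Let $\varphi$ be a regularized maximum \cite[Ch.~I, \S5]{Demailly} of $\varphi_0$ and $\varphi'+a$. Here the constant $a$ is so large that $\varphi=\varphi'+a$ near $\nabla u'(Q_j)$. Then $\varphi$ has positive definite Hessian and equals $\varphi_0$ outside a compact set. Take $u_j$ to be its Legendre transform.
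\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:toric}]
Define $u_s$ for real $s\ge0$ by linear interpolation between the $u_j$. Then $\Hess u_s\ge j$ on $Q_j$ for $s\ge j$. Let $\varphi_s$ be the Legendre transform of $u_s$, and regard $\rho_s=\varphi_s-\varphi_0$ as an invariant function on $U$ through the coordinate $y$. It depends continuously on $s$ in the $C^\infty$ topology. For bounded $s$ it is supported in a fixed compact subset of $U$, and we extend it by zero to $X$.

For $0<t\le1$ let $J^t$ be the complex structure of $X_t$, pulled back to $X$ by (G1). By (G2), $J^t\to J^0$ smoothly on compact subsets of $U$. Put
\[
\omega_{s,t}=\omega+dd^c_{J^t}\rho_s .
\]
The form $\omega_{s,0}=dd^c_{J^0}\varphi_s$ is K\"ahler on $U$. Hence $\omega_{s,t}$ is K\"ahler on $(X,J^t)$ for all small $t>0$, locally uniformly in $s$.

Apply Moser's argument to the segment from $\omega$ to $\omega_{s,t}$, with the primitive $d^c_{J^t}\rho_s$. This gives a diffeomorphism $f_{s,t}$, supported in the support of $\rho_s$, with $f_{s,t}^*\omega_{s,t}=\omega$. Set $J_{s,t}=f_{s,t}^*J^t$. For $t>0$ this is a K\"ahler polarization on $X$. On compact subsets of $U$ it depends continuously on $(s,t)$, including at $t=0$.

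At $t=0$ all the data are invariant, so $f_{s,0}$ is equivariant and $J_{s,0}$ is an invariant K\"ahler polarization on $U$. The map $f_{s,0}$ is the identity outside a compact set, so it pulls back the moment map $\nabla\varphi_s(y)$ of $\omega_{s,0}$ to $x$. Therefore the Gram matrix of the fields $\partial/\partial\theta_l$ for $J_{s,0}$ is $(\Hess u_s(x))^{-1}$. This is at most $1/j$ on $Q_j$ when $s\ge j$.

Choose a continuous function $t(s)\in(0,1]$ so small that $J_{s,t(s)}$ is defined and, for $s\ge1$,
\[
|J_{s,t(s)}-J_{s,0}|_{g_{J_{s,0}}}\le1/s\quad\text{on }\mu^{-1}(Q_{\lfloor s\rfloor}).
\]
Then $J_{s,t(s)}$ satisfies (A1) and (A2), with $I_s=J_{s,0}$. Since $\rho_0=0$, this path starts at $J^{t(0)}$. We precede it by the path $J^t$, with $t$ running from $1$ to $t(0)$, and reparametrize.

By (G3) we may compute holonomy on $U_0$. There the connection on $\mathcal O(1)$ is gauge equivalent to \eqref{eq:connection} with $x=\mu$, by our normalization of $\Delta$. So $L^k$ has trivial holonomy on $\mu^{-1}(x)$ exactly when $kx\in\Z^n$.

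It remains to compare dimensions. Let $H$ be the Hilbert polynomial of $X$, which by flatness is also that of $X_0$. Let $E$ be the Ehrhart polynomial of $\Delta$, which is the Hilbert polynomial of the normalization $\nu\colon\widetilde X_0\to X_0$. For $k\ge1$, Kodaira vanishing and Serre duality give the first equality below, and Ehrhart reciprocity \cite{BR} gives the second:
\[
d(L^k)=(-1)^nH(-k),\qquad|k\Delta^\circ\cap\Z^n|=(-1)^nE(-k).
\]
These numbers agree for all $k\ge1$ if and only if $E=H$. Now $E-H$ is the Hilbert polynomial of $\nu_*\mathcal O_{\widetilde X_0}/\mathcal O_{X_0}$, so it vanishes exactly when $X_0$ is normal.
\end{proof}

\begin{remark}
The degenerations of a flag variety $G/B$ to the toric varieties of string polytopes have normal special fibers \cite{AB}. Let $\lambda$ be a regular dominant weight, divisible enough for the setting above to apply to $L_\lambda$, and let $2\varrho$ be the sum of the positive roots. Theorem~\ref{theorem:toric} degenerates a full orthonormal basis of $H^0(G/B,K\otimes L_\lambda)=V^*_{\lambda-2\varrho}$ to the tori over the interior lattice points of the string polytope of $\lambda$.
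\end{remark}

\section{Real polarizations which are not limits}\label{sec:excess}

On a closed connected surface of genus $g$, the inequality \eqref{eq:inequality} holds for every real polarization. Indeed, $N$ disjoint Bohr-Sommerfeld circles cut the surface into at least $N+1-g$ pieces, each of positive integer area. Hence $N\le\deg L-1+g=d(L)$. We now show that this is special to surfaces.

In this section a \emph{smooth integrable system} is a $C^\infty$ map $X\to\R^n$ whose components Poisson commute and are independent on a dense open set. Put $\kappa_n=(5/4)^{\lfloor n/2\rfloor}$.

\begin{theorem}\label{theorem:excess}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with prequantum line bundle $L$, and let $1<c<\kappa_n$.
\begin{enumerate}
\item For every sufficiently large $k$ there is a smooth integrable system, with components independent almost everywhere, whose real polarization $P$ satisfies $|\BS(P,L^k)|>c\,d(L^k)$.
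\item There is a smooth integrable system whose real polarization $P$ satisfies $|\BS(P,L^k)|>c\,d(L^k)$ for infinitely many $k$.
\end{enumerate}
None of these real polarizations is an adiabatic limit of K\"ahler polarizations.
\end{theorem}

Hind and Kerman showed that a polydisk whose two factors have area slightly more than $2$ contains an integral torus disjoint from its four product tori \cite{HindKerman}. The next lemma is a version of this phenomenon which can be repeated periodically.

\begin{lemma}\label{lemma:pentagon}
Let $A=(-\frac12,\frac32)\times\R/\Z$, with coordinates $(x,\theta)$. Then $A\times A$ contains five pairwise disjoint Lagrangian tori on which $x_1d\theta_1+x_2d\theta_2$ has integer periods.
\end{lemma}

\begin{proof}
Choose a smooth function $f\colon\R/\Z\to[-\frac14,1)$ of mean zero with $f=-\frac14$ on $[0,\frac34]$. This is possible because the integral required over $[\frac34,1]$ is $\frac3{16}<\frac14$. The open rectangle $(-\frac14,\frac54)\times(0,\frac34)$ has area $\frac98$. So it contains an embedded circle $\Gamma_0$ enclosing area $1$. Put
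\[
\Gamma_1=\{x=f(\theta)\},\quad\Gamma_2=\{x=1\},\quad\Gamma_3=\{x=0\},\quad\Gamma_4=\{x=1-f(\theta)\}.
\]
The integral of $x\,d\theta$ over each $\Gamma_i$ is an integer.

The circles $\Gamma_1$ and $\Gamma_4$ avoid the open rectangle, and $f<1$. Hence $\Gamma_i\cap\Gamma_{i+1}=\emptyset$ for all $i\in\Z/5$. Following Shannon \cite{Shannon}, take the five products
\[
\Gamma_i\times\Gamma_{2i},\qquad i\in\Z/5 .
\]
If $i\ne j$, then either $i-j=\pm1$ or $2i-2j=\pm1$ in $\Z/5$. So any two of these tori are disjoint in one of the factors.
\end{proof}

\begin{lemma}\label{lemma:packing}
Let $W\subset X$ be open and let $0<a<\kappa_n\vol(W)$. For all sufficiently large $k$, the set $W$ contains a finite collection of more than $ak^n$ pairwise disjoint Lagrangian tori on which $L^k$ has trivial holonomy.
\end{lemma}

\begin{proof}
Take products of the tori of Lemma~\ref{lemma:pentagon}. If $n$ is odd, use the circles $x=0$ and $x=1$ in the last factor. This gives $\kappa_n2^n$ disjoint tori in $A^n$ on which $x\cdot d\theta$ has integer periods. The same holds in each translate of $A^n$ by a vector in $2\Z^n$, and these translates are disjoint.

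Now consider a chart $\Omega\times T^n\subset W$, with $\Omega$ a cube, in which \eqref{eq:connection} holds. In the coordinate $x'=kx$, the connection on $L^k$ is $d-2\pi i\,x'\cdot d\theta$. The cube $k\Omega$ contains $2^{-n}k^n\vol(\Omega)+O(k^{n-1})$ of the translates of $(-\frac12,\frac32)^n$. So the chart contains $\kappa_nk^n\vol(\Omega)+O(k^{n-1})$ tori of the required kind.

By Vitali's covering theorem, disjoint Darboux balls fill $W$ up to measure zero. In polar coordinates each ball is, up to measure zero, the product of an open simplex with $T^n$. Hence finitely many disjoint charts as above cover all but an arbitrarily small part of the volume of $W$, and the lemma follows.
\end{proof}

To turn a packing into an integrable system we use a standard construction with flat functions; compare \cite{Fomenko}. By a \emph{block} we mean a closed Darboux ball, or a closed Weinstein neighborhood $\{|x|\le\rho\}\times T^n$ of a Lagrangian torus $\{x=0\}$. We call this torus the \emph{core} of the block.

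\begin{lemma}\label{lemma:blocks}
Given countably many pairwise disjoint blocks, there is a smooth map $\mu\colon X\to\R^n$ whose components Poisson commute and are independent almost everywhere in each block, and which has every core as a Liouville torus.
\end{lemma}

\begin{proof}
On a Weinstein neighborhood take the map $e^{-1/(\rho^2-|x|^2)}\,x$. On a ball $\{\sum x_j\le\rho\}$, where $x_j=\pi|z_j|^2$, take $e^{-1/(\rho-\sum x_j)}\,x$. Each of these maps extends by zero to a smooth map $\mu_i$ on $X$ with commuting components. Its Jacobian with respect to $x$ is real-analytic in the interior of the block and nonzero at $x=0$. Put $\mu=\sum_ia_i\mu_i$, with $a_i>0$ so small that the sum converges in $C^\infty$. The supports are disjoint, so the components of $\mu$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:excess}]
Fix $a$ with $c\vol(X)<a<\kappa_n\vol(X)$. By \eqref{eq:RR}, we have $ak^n>c\,d(L^k)$ for large $k$.

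For (1), apply Lemma~\ref{lemma:packing} with $W=X$, and thicken the tori to disjoint blocks. Fill the complement, up to measure zero, with disjoint closed Darboux balls. Then apply Lemma~\ref{lemma:blocks}.

For (2), choose $b>0$ with $a<\kappa_n(\vol(X)-b)$. Let $O_1,O_2,\dots$ be a countable base of nonempty open sets of $X$. We choose disjoint blocks in stages. At stage $j$ we add finitely many blocks, of total volume less than $2^{-j}b$, as follows. Let $W$ be the complement of the earlier blocks, so that $a<\kappa_n\vol(W)$. Lemma~\ref{lemma:packing} gives $k_j\ge j$ and more than $ak_j^n$ disjoint tori in $W$ on which $L^{k_j}$ has trivial holonomy. Thicken them to thin disjoint blocks in $W$. If $O_j$ meets no block chosen so far, add a small Darboux ball inside $O_j$. The union of all the blocks is dense, and Lemma~\ref{lemma:blocks} gives the required system.

The last assertion follows from Theorem~\ref{theorem:main}(1), applied to $(k\omega,L^k)$.
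\end{proof}

\begin{remark}
A small example is $X=\p^1\times\p^1$ with $L=\mathcal O(3,3)$. Each factor contains the annulus $(0,3)\times\R/\Z$, and hence the translate of $A$ by $1$. So $X$ contains five disjoint Bohr-Sommerfeld tori, while $d(L)=\dim H^0(X,\mathcal O(1,1))=4$. No real polarization which has these five tori among its fibers is an adiabatic limit of K\"ahler polarizations. By Remark~\ref{remark:robust}, no K\"ahler polarization has $\eta\le\eta_2$ in disjoint standard charts about all five.
\end{remark}

\end{document}
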